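\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{observation}{Observation}

\begin{document}

\title{A Short Proof of the Loewy--Spector Condition for Nonnegative Symmetric $5\times5$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_1\ge\dots\ge\lambda_5$ be the eigenvalues of a nonnegative symmetric $5\times5$ matrix $A$. Loewy and Spector proved, by a long and partly computer-assisted argument, that $\tr(A)\ge\frac12\lambda_1$ implies $\lambda_3\le\tr(A)$. We give a short elementary proof of this theorem, in the form $\lambda_3\le\max\{\tr(A),\frac12\lambda_1\}$. It needs no classification of zero patterns, and the only characteristic polynomial it computes is that of a path on four vertices. We also give a self-contained proof of the resulting solution of the symmetric nonnegative inverse eigenvalue problem for $n=5$ in the region $\sum_{i=1}^5\lambda_i\ge\frac12\lambda_1$.
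\end{abstract}

\section{Introduction}

Call a list $\sigma=(\lambda_1,\dots,\lambda_n)$ of real numbers \emph{realizable} if some nonnegative symmetric $n\times n$ matrix has spectrum $\sigma$. The symmetric nonnegative inverse eigenvalue problem (SNIEP) asks for a description of the realizable lists. For $n\le4$ the answer follows from the work of Fiedler~\cite{F} and of Loewy and London~\cite{LL}. For $n\ge5$ the problem is open.

We are concerned with $n=5$ and $\lambda_1\ge\dots\ge\lambda_5$. McDonald and Neumann~\cite{MN} found the necessary condition $\lambda_1+\lambda_3+\lambda_4\ge0$. Loewy and McDonald~\cite{LM} studied the zero patterns of the extreme matrices of Laffey~\cite{La}, and Spector~\cite{S1} settled the case of trace zero. Loewy and Spector~\cite{LS} then proved that a realizable list satisfies
\begin{equation}\label{eq:LS}
\sum_{i=1}^5\lambda_i\ge\frac12\lambda_1
\quad\Longrightarrow\quad
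\lambda_3\le\sum_{i=1}^5\lambda_i ,
\end{equation}
and used this to solve SNIEP for all lists whose sum is at least $\frac12\lambda_1$. Results for lists of smaller sum appear in~\cite{JKS,JMP1,JMP2,Lo,S2}. In particular, the recent theorem of Jin, Ke and Sui~\cite{JKS} takes \eqref{eq:LS} as an input.

The only earlier proof of \eqref{eq:LS} that we know is the original one. It reworks the case analysis of~\cite{LM} to arrive at two zero patterns, and then estimates the entries of a matrix of each pattern. The estimates end in four appendices, which use numerically located roots of polynomials and Maple computations on nineteen ranges of the diagonal entries.

The proof given here has three steps. Suppose that $\tr(A)<\lambda_3=1$; we show that $\lambda_1\ge2$.
\begin{enumerate}
\item Decreasing the entries of $A$ as far as possible makes $1$ a double eigenvalue.
\item If the diagonal is zero, the signs of two eigenvectors show that every principal $4\times4$ submatrix dominates a weighted path of spectral radius at least $2$.
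\item A diagonal congruence of $A-I$ reduces the general case to that of a zero diagonal.
\end{enumerate}
Only textbook facts about symmetric and nonnegative matrices are used.

Several of the ingredients have precedents. Loewy and Spector also pass to an extremal matrix, though a different one, and they also estimate $4\times4$ submatrices with the pattern of a path. Johnson, Mariju\'an and Pisonero~\cite{JMP1,JMP2} apply interlacing to spectra with a repeated eigenvalue. After the first step, $I-A$ has nonpositive off-diagonal entries and exactly one negative eigenvalue. Diagonal scaling of such matrices, and the study of their null vectors of small support, are familiar from the theory of the Colin de Verdi\`ere invariant~\cite{CdV,vdH}. The last two steps were suggested by viewing $I-A$ as the Gram matrix of an acute-angled hyperbolic polygon, as in Vinberg~\cite{V}. No result of the papers named in this paragraph is needed.

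Section~\ref{sec:prelim} fixes notation and lists the standard facts. Section~\ref{sec:main} states the two main theorems, derives the second from the first, and reduces the first to the case of a double eigenvalue. That case is treated in Section~\ref{sec:zero} for a zero diagonal and in Section~\ref{sec:general} for an arbitrary one.

\section{Preliminaries}\label{sec:prelim}

All matrices are real, and inequalities between matrices are entrywise. For a symmetric $n\times n$ matrix $M$ we write $\lambda_1(M)\ge\dots\ge\lambda_n(M)$ for the eigenvalues and $\rho(M)$ for the spectral radius. The principal submatrix on an index set $S$ is $M[S]$, and the one obtained by deleting row and column $k$ is $M(k)$. We use Sylvester's law of inertia and the following standard facts; see~\cite{HJ}.

\begin{observation}[Perron--Frobenius]\label{obs:PF}
Let $M$ be nonnegative and symmetric. Then $\rho(M)=\lambda_1(M)$, and this eigenvalue has a nonnegative eigenvector. If $M$ is irreducible, it is simple and has a positive eigenvector. Any eigenvalue with a positive eigenvector equals $\rho(M)$. If $0\le N\le M$, then $\rho(N)\le\rho(M)$.
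\end{observation}

In particular $\lambda_1(M)+\lambda_n(M)\ge0$, so for nonnegative symmetric $M$ and $n\ge3$,
\begin{equation}\label{eq:middle}
\lambda_2(M)+\dots+\lambda_{n-1}(M)\le\tr(M).
\end{equation}

\begin{observation}[Interlacing]\label{obs:interlace}
If $M$ is symmetric and $|S|\ge n-1$, then $\lambda_2(M)\le\lambda_1(M[S])$.
\end{observation}

\begin{observation}[Perturbation]\label{obs:perturb}
If $M$ and $E$ are symmetric and $\lambda_k(M)$ is simple, with unit eigenvector $x$, then $\lambda_k(M+\varepsilon E)=\lambda_k(M)+\varepsilon\,x^TEx+O(\varepsilon^2)$.
\end{observation}

The next result serves only to construct matrices in Theorem~\ref{th:sniep}.

\begin{lemma}[Fiedler~\cite{F}]\label{lem:glue}
Let $(\alpha,\sigma')$ and $(\beta,\sigma'')$ be realizable lists with largest elements $\alpha$ and $\beta$, and let $\mu\ge\max\{\alpha,\beta\}$. Then $(\mu,\alpha+\beta-\mu,\sigma',\sigma'')$ is realizable.
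\end{lemma}

\begin{proof}
Let $M$ and $N$ realize the two lists, with nonnegative unit eigenvectors $u$ and $v$ for $\alpha$ and $\beta$. Put $c=\sqrt{(\mu-\alpha)(\mu-\beta)}$. The matrix
\[
\begin{pmatrix}M&c\,uv^T\\ c\,vu^T&N\end{pmatrix}
\]
acts on the span of $(u,0)$ and $(0,v)$ as $\left(\begin{smallmatrix}\alpha&c\\c&\beta\end{smallmatrix}\right)$, whose eigenvalues are $\mu$ and $\alpha+\beta-\mu$. On the orthogonal complement it agrees with $M\oplus N$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We prove the two main theorems of~\cite{LS}, in the following form.

\begin{theorem}\label{th:main}
Let $A$ be a nonnegative symmetric $5\times5$ matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_5$. Then
\[
\lambda_3\le\max\left\{\tr(A),\tfrac12\lambda_1\right\}.
\]
In particular, if $\tr(A)\ge\frac12\lambda_1$, then $\lambda_3\le\tr(A)$.
\end{theorem}

The first assertion is only formally stronger than the second. It can be recovered from the second by adding a multiple of $I$ to $A$, a device used in~\cite{JKS}.

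\begin{theorem}\label{th:sniep}
Let $\lambda_1\ge\dots\ge\lambda_5$ be real numbers whose sum $s$ satisfies $s\ge\frac12\lambda_1$. Then $\sigma=(\lambda_1,\dots,\lambda_5)$ is realizable if and only if
\begin{enumerate}
\item\label{c:perron} $\lambda_1=\max_i|\lambda_i|$,
\item\label{c:MN} $\lambda_2+\lambda_5\le s$, that is, $\lambda_1+\lambda_3+\lambda_4\ge0$,
\item\label{c:LS} $\lambda_3\le s$.
\end{enumerate}
Moreover, condition~\ref{c:MN} already follows from $s\ge\frac12\lambda_1$.
\end{theorem}

\begin{proof}
If condition~\ref{c:MN} failed, we would have $\lambda_5\le\frac12(\lambda_3+\lambda_4)<-\frac12\lambda_1$, and so $s<\lambda_2+\lambda_5<\frac12\lambda_1$. Hence it holds. Conditions~\ref{c:perron} and~\ref{c:LS} are necessary by Observation~\ref{obs:PF} and Theorem~\ref{th:main}.

Conversely, assume the three conditions, so that $s\ge\frac12\lambda_1\ge0$. Put
\[
\beta=\max\{\lambda_2,-\lambda_5\},\qquad
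\alpha=\lambda_1+\lambda_2-\beta=\min\{\lambda_1,\lambda_1+\lambda_2+\lambda_5\}.
\]
Then $\lambda_1\ge\beta\ge|\lambda_5|$ and $\lambda_1\ge\alpha\ge\lambda_2$. Also
\[
\alpha+\lambda_4=\min\{\lambda_1+\lambda_4,\,s-\lambda_3\}\ge0,\qquad
\alpha+\lambda_3+\lambda_4=\min\{\lambda_1+\lambda_3+\lambda_4,\,s\}\ge0 .
\]
Any pair $(p,q)$ with $p\ge|q|$ is realized by $\frac12\left(\begin{smallmatrix}p+q&p-q\\p-q&p+q\end{smallmatrix}\right)$. It follows that $(\alpha,\lambda_3,\lambda_4)$ is realizable. Indeed, for $\lambda_3\ge0$ take the direct sum of realizations of $(\alpha,\lambda_4)$ and $(\lambda_3)$. For $\lambda_3<0$ apply Lemma~\ref{lem:glue} to $(\alpha+\lambda_3,\lambda_4)$ and $(0)$ with $\mu=\alpha$. Finally, Lemma~\ref{lem:glue} applied to $(\alpha,\lambda_3,\lambda_4)$ and $(\beta,\lambda_5)$ with $\mu=\lambda_1$ realizes $\sigma$.
\end{proof}

The constant $\frac12$ in \eqref{eq:LS} cannot be lowered. To see this, take $b>1$, $a=\sqrt{1+b}$ and a small $h>0$, and consider the following matrix, whose pattern occurs in~\cite{S2}:
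\[
\begin{pmatrix}
0&a&0&0&h\\
a&0&b&0&0\\
0&b&0&a&0\\
0&0&a&0&h\\
h&0&0&h&1-h^2(b-1)/b
\end{pmatrix}.
\]
Both $(a,1,-1,-a,0)^T$ and $(b-1,-a,-a,b-1,2b/h)^T$ are eigenvectors for the eigenvalue $1$. As $h\to0$, the spectral radius tends to $1+b$ and the trace tends to $1$ from below. So for small $h$ the third eigenvalue exceeds the trace, while the ratio of the trace to the spectral radius is close to $1/(1+b)$.

The rest of the paper proves Theorem~\ref{th:main}. We begin with the reductions.

\paragraph{Normalization.}
Let $\mathbb M$ be the set of nonnegative symmetric $5\times5$ matrices $A$ with
\[
\tr(A)<1\le\lambda_3(A).
\]
If a nonnegative symmetric $5\times5$ matrix $A$ has $\lambda_3(A)>\tr(A)$, then $\lambda_3(A)>0$ and $A/\lambda_3(A)\in\mathbb M$. \emph{So it is enough to prove that $\rho(A)\ge2$ for every $A\in\mathbb M$.}

\paragraph{Signs.}
The bound on the trace restricts the signs of both eigenvalues and eigenvectors.

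\begin{lemma}\label{lem:signs}
Let $A\in\mathbb M$. Then $\lambda_4(A)<0$ and $\lambda_1(A)>1$. Every eigenvector of $A$ for the eigenvalue $1$ has at least two positive and at least two negative entries.
\end{lemma}

\begin{proof}
The inequality $\lambda_4(A)<0$ follows from \eqref{eq:middle}.

A nonnegative symmetric matrix of order $m\le4$ and trace less than $1$ has at most $\lfloor m/2\rfloor$ eigenvalues in $[1,\infty)$. This is clear for $m=1,2$, and follows from \eqref{eq:middle} for $m=3,4$. A direct sum of two such matrices, of orders $m$ and $5-m$, therefore has at most two eigenvalues in $[1,\infty)$. Hence $A$ is irreducible, and $\lambda_1(A)>\lambda_2(A)\ge1$.

Let $Ax=x$ with $x\ne0$. Then $x$ is orthogonal to the positive eigenvector of $A$, so it has a positive entry $x_i$. If this were the only one, we would get
\[
x_i=\sum_ja_{ij}x_j\le a_{ii}x_i<x_i .
\]
So $x$ has at least two positive entries, and the same applies to $-x$.
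\end{proof}

\paragraph{Minimal matrices.}
Next we make $1$ a double eigenvalue.

\begin{lemma}\label{lem:minimal}
For every $A_0\in\mathbb M$ there is $A\in\mathbb M$ with $A\le A_0$ and $\lambda_2(A)=\lambda_3(A)=1$.
\end{lemma}

\begin{proof}
The symmetric matrices $A$ with $0\le A\le A_0$ and $\lambda_3(A)\ge1$ form a nonempty compact subset of $\mathbb M$. Choose $A$ in this set with the smallest sum of entries. Then $\lambda_3(A)=1$, since otherwise $A$ could be scaled down.

Suppose that $\lambda_2(A)>1$. As $\lambda_4(A)<0$, the eigenvalue $1$ is simple; let $x$ be a unit eigenvector. If $a_{ij}>0$ and $x_ix_j<0$ for some $i,j$, subtract a small $\varepsilon>0$ from $a_{ij}$ and $a_{ji}$. By Observation~\ref{obs:perturb} the third eigenvalue becomes $1-2\varepsilon x_ix_j+O(\varepsilon^2)>1$, which contradicts the choice of $A$.

Thus $a_{ij}=0$ whenever $x_ix_j<0$. On the support $S$ of $x$, the equation $Ax=x$ now reads
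\[
\sum_{j\in S}a_{ij}|x_j|=|x_i|\qquad(i\in S).
\]
So $\rho(A[S])=1$ by Observation~\ref{obs:PF}. But $|S|\ge4$ by Lemma~\ref{lem:signs}, and Observation~\ref{obs:interlace} gives $\lambda_2(A)\le1$, a contradiction.
\end{proof}

In Lemma~\ref{lem:minimal} we have $\rho(A)\le\rho(A_0)$. \emph{So it is enough to prove that $\rho(A)\ge2$ for every $A\in\mathbb M$ with $\lambda_2(A)=\lambda_3(A)=1$.}

\section{Zero Diagonal}\label{sec:zero}

Throughout this section $B=(b_{ij})\in\mathbb M$ has zero diagonal and $\lambda_2(B)=\lambda_3(B)=1$. We bound $\rho(B(k))$ from below for an arbitrary index $k$, which we may take to be $5$.

The eigenspace $V$ of the eigenvalue $1$ has dimension two, so it contains a vector $x\ne0$ with $x_5=0$. By Lemma~\ref{lem:signs}, after permuting the first four indices,
\begin{equation}\label{eq:x}
x_1,x_2>0,\qquad x_3,x_4<0,\qquad x_5=0 .
\end{equation}

\begin{lemma}\label{lem:edge}
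There are $i\in\{1,2\}$ and $j\in\{3,4\}$ with $b_{ij}\ge1$.
\end{lemma}

\begin{proof}
Take $y\in V$, not a multiple of $x$, with $y_5\ge0$. After subtracting $\max\{y_1/x_1,y_2/x_2\}\,x$ from $y$, we may assume that $\max\{y_1,y_2\}=0$. By Lemma~\ref{lem:signs}, $y$ then has exactly one zero entry and exactly two negative entries. One negative entry is $y_i$ with $i\in\{1,2\}$. Since $y_5\ge0$, the other is $y_j$ with $j\in\{3,4\}$.

The remaining entries of $y$ are nonnegative and $b_{ii}=b_{jj}=0$. Rows $i$ and $j$ of $By=y$ therefore give $y_i\ge b_{ij}y_j$ and $y_j\ge b_{ij}y_i$. Adding these inequalities and dividing by $y_i+y_j<0$ gives $b_{ij}\ge1$.
\end{proof}

\begin{theorem}\label{th:zero}
Every principal $4\times4$ submatrix of $B$ has spectral radius at least $2$.
\end{theorem}

\begin{proof}
It suffices to treat $B(5)$. By Lemma~\ref{lem:edge} we may assume, keeping \eqref{eq:x}, that $b_{23}\ge1$. Put $r=-x_3/x_2>0$. The first two rows of $Bx=x$ give
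\[
x_1\le b_{12}x_2,\qquad
x_2\le b_{12}x_1+b_{23}x_3\le b_{12}^2x_2+x_3 ,
\]
so $b_{12}^2\ge1+r$. The same argument for $-x$, with rows $4$ and $3$, gives $b_{34}^2\ge1+r^{-1}$. Hence
\[
B(5)\ge T=
\begin{pmatrix}
0&\sqrt{1+r}&0&0\\
\sqrt{1+r}&0&1&0\\
0&1&0&\sqrt{1+r^{-1}}\\
0&0&\sqrt{1+r^{-1}}&0
\end{pmatrix}.
\]
The characteristic polynomial of $T$ is
\[
\lambda^4-(3+r+r^{-1})\lambda^2+(2+r+r^{-1})
=(\lambda^2-1)\bigl(\lambda^2-(2+r+r^{-1})\bigr).
\]
Therefore $\rho(B(5))\ge\rho(T)=\sqrt{2+r+r^{-1}}\ge2$.
\end{proof}

\section{Arbitrary Diagonal}\label{sec:general}

Let $A=(a_{ij})\in\mathbb M$ have $\lambda_2(A)=\lambda_3(A)=1$. Since $a_{ii}\le\tr(A)<1$, we can define
\[
D=\diag\left(\sqrt{1-a_{11}},\dots,\sqrt{1-a_{55}}\right),\qquad
B=I+D^{-1}(A-I)D^{-1}.
\]
The matrix $B$ is nonnegative and symmetric, and its diagonal is zero. As $B-I$ is congruent to $A-I$, the law of inertia gives $\lambda_2(B)=\lambda_3(B)=1$. Thus $B$ is a matrix of the kind considered in Section~\ref{sec:zero}.

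\begin{lemma}\label{lem:compare}
There is an index $k$ with $\rho(B(k))\le\rho(A)$.
\end{lemma}

\begin{proof}
The only positive eigenvalue of $A-I$ is $\rho(A)-1$. Let $u$ be a corresponding eigenvector, scaled so that $u^Tu=\rho(A)-1$. Then $uu^T-(A-I)$ is positive semidefinite. By congruence, so is $ww^T-(B-I)$, where $w=D^{-1}u$.

Choose $k$ with $w_k^2$ largest. Then $\sum_ia_{ii}w_i^2\le\tr(A)\,w_k^2\le w_k^2$, and so
\[
\sum_{i\ne k}w_i^2\le\sum_{i=1}^5(1-a_{ii})w_i^2=u^Tu=\rho(A)-1 .
\]
For every unit vector $z$ with $z_k=0$, the Cauchy--Schwarz inequality now gives
\[
z^TBz\le1+(w^Tz)^2\le1+\sum_{i\ne k}w_i^2\le\rho(A).
\]
The maximum of the left-hand side over all such $z$ is $\rho(B(k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:compare} and Theorem~\ref{th:zero}, every $A\in\mathbb M$ with $\lambda_2(A)=\lambda_3(A)=1$ satisfies $\rho(A)\ge\rho(B(k))\ge2$. By the reductions of Section~\ref{sec:main}, this proves the theorem.
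\end{proof}

\end{document}
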